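\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact maximum velocity of a dark-bright soliton beyond the Manakov limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive sharp limits on the velocity of a dark-bright soliton in a
two-component Bose-Einstein condensate with arbitrary repulsive couplings
$g_1,g_2,g$. We work with the coupled nonlinear Schr\"odinger equations and
use no trial function. The control parameter is $r=gN_2/(g_1N_1)$, where
$N_2$ counts the bright atoms and $N_1$ the atoms missing from the dark
component. In units of the sound speed, every traveling dark-bright soliton
is slower than $\sqrt{1-r}$ if $r\le3/4$ and slower than $1/(4r-1)$ if
$r\ge3/4$. No point of this curve can be lowered without reference to the
couplings. For each fixed set of couplings the maximum velocity is exactly
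$\sqrt{1-r}$ on an explicit interval of $r$. We also prove a time-averaged
limit for solitons that oscillate and radiate after meeting an impurity of
any strength. In a miscible mixture it is again $\sqrt{1-r}$, so internal
oscillations do not help a soliton to exceed this value.
\end{abstract}
\maketitle

\section{Introduction}

One of the first things to ask about an excitation of a superfluid is how
fast it can travel. For a dark soliton in a one-component Bose-Einstein
condensate the answer is the speed of sound. A dark-bright soliton, which
carries atoms of a second component in its density notch, is
slower~\cite{Sheppard,Busch}. In their study of scattering by an impurity,
Alotaibi and Carr~\cite{AC} observed that this restricts the available
incident velocities. They related the restriction to the ratio of the $N_2$
bright atoms to the $N_1$ atoms missing from the notch, and proposed it as an
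experimental signature. Their maximum velocity is $1-\eta$ times the sound
speed, where $\eta$ is the bright amplitude. It rests on the tanh-sech
solution of the Manakov model, in which the intracomponent couplings
$g_1,g_2$ and the intercomponent coupling $g$ are equal. Their evidence for
a limit at unequal couplings was numerical.

Other work on the velocity has also relied on special couplings or profiles.
Wang \emph{et al.}~\cite{Wang} found the maximum velocity of multicomponent
Manakov solitons at fixed bright atom numbers. Tanh-sech solutions survive at
unequal couplings~\cite{Yan,Zhao}, but for at most one value of $N_2/N_1$,
which the couplings select. Near the Manakov point one can approximate the
total density by a constant~\cite{Chai}. On the rigorous side, subsonic
dark-bright solitons were constructed by Mari\c{s}~\cite{Maris} for $g_2=0$,
and by L\'opez-Mart\'{\i}nez~\cite{LM} for miscible mixtures under smallness
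conditions. For a rigid obstacle in place of the bright component,
Hakim~\cite{Hakim} solved the case of a delta function. Arcoya \emph{et
al.}~\cite{Arcoya} recently proved pointwise bounds which exclude steady flow
just below the sound speed past any repulsive obstacle. We know of no sharp
velocity limit for dark-bright solitons at general couplings, and of none
that allows the components to oscillate.

Here we obtain both. We measure the soliton speed $c$ in units of the sound
speed and define the filling ratio and the miscibility parameter,
\begin{equation}
r=\frac{gN_2}{g_1N_1},\qquad \Delta=\frac{g_1g_2}{g^2}.
\end{equation}
We call the mixture miscible if $\Delta\ge1$. For given couplings, the
maximum velocity $c_{\max}(r)$ is the supremum of the speeds of all traveling
dark-bright solitons with ratio $r$, with any number of humps and nodes. Our
first result is that for all $g_1,g_2,g>0$ every such soliton obeys
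\begin{equation}\label{eq:main}
c<C(r)=\begin{cases}\sqrt{1-r},&0<r\le 3/4,\\[2pt]
1/(4r-1),&r\ge3/4.\end{cases}
\end{equation}
This curve is optimal, because $c_{\max}(r)\to C(r)$ for every $r>0$ as
$g\to\infty$ at fixed $g_1,g_2$. The second result is that for each fixed set
of couplings
\begin{equation}\label{eq:exact}
c_{\max}(r)=\sqrt{1-r}\quad\text{for}\quad 0<r<r_0=
\begin{cases}1/\Delta,&\Delta\ge1,\\[2pt]
\max(3/4,\,r_1),&\Delta<1,\end{cases}
\end{equation}
where $r_1$ is the root in $(0,1)$ of $\Delta(3-r_1)^2=4r_1$. The third is
that an oscillating or radiating soliton obeys
\begin{equation}\label{eq:dyn}
c^2\le1-\beta r,\qquad \beta=\min(1,\sqrt\Delta),
\end{equation}
in a time-averaged sense made precise below. The constant $\beta$ is optimal
for every set of couplings. We also show that the formula $1-\eta$ of
Ref.~\cite{AC} extends to unequal couplings once $\eta$ is read as a suitable
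mean amplitude.

The plan is the following. Sections~\ref{sec:model} and \ref{sec:density}
give the traveling-wave equations and bounds on their solutions.
Section~\ref{sec:upper} proves the upper limits in Eqs.~\eqref{eq:main} and
\eqref{eq:exact}. In Sec.~\ref{sec:family} we construct solitons of
prescribed velocity and depth, and in Sec.~\ref{sec:velocity} we use them to
show that the limits are sharp. Section~\ref{sec:time} treats time-dependent
solutions in the presence of the impurity, and Sec.~\ref{sec:concl}
concludes.

\section{ANALYTICAL CALCULATIONS}

\subsection{Model and traveling waves}\label{sec:model}

The coupled equations of Ref.~\cite{AC} for the dark component $u$ and the
bright component $v$ are
\begin{align}
iu_t+\tfrac12u_{xx}-\left[g_1|u|^2+g|v|^2-u_0^2\right]u&=\alpha\delta(x)u,
\nonumber\\
iv_t+\tfrac12v_{xx}-\left[g_2|v|^2+g|u|^2\right]v&=\alpha\delta(x)v .
\end{align}
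We measure $x$, $t$, $|u|^2$, $|v|^2$ and $\alpha$ in units of $1/u_0$,
$1/u_0^2$, $u_0^2/g_1$, $u_0^2/g$ and $u_0$, respectively. The background
density and the sound speed are then 1. With $\rho=|u|^2$, $n=1-\rho$,
$w=|v|^2$ and $k=g/g_1$, the equations become
\begin{align}\label{eq:nls}
iu_t+\tfrac12u_{xx}+(n-w)u&=\alpha\delta(x)u,\nonumber\\
iv_t+\tfrac12v_{xx}-k(\rho+\Delta w)v&=\alpha\delta(x)v,
\end{align}
and $r=\int w\,dx\big/\int n\,dx$. Integrals without limits run over the real
line. We set $\alpha=0$ until Sec.~\ref{sec:time}.

A traveling dark-bright soliton is a solution $u=U(x-ct)$,
$v=b(x-ct)e^{i(cx-\omega t)}$ for which $U'$, $n$, $b$ and $b'$ are square
integrable and $b\not\equiv0$. Only moving solitons concern us, so we take
$c>0$ and write $x$ for $x-ct$. The profiles are smooth, with $\rho\to1$ and
$b\to0$ at infinity. The real and imaginary parts of $b$ solve the same real
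linear equation and have zero Wronskian, so we may take $b$ real. Its zeros
are isolated.

The continuity equation gives $\mathrm{Im}(U^*U')=-cn$, which cannot hold at
a zero of $U$. Hence $U=ae^{i\theta}$ with $a=\sqrt\rho>0$ and
$\theta'=-cn/\rho$. Equations~\eqref{eq:nls} reduce to
\begin{subequations}\label{eq:ode}
\begin{align}
a''&=2a\,[w-f(\rho)],\label{eq:a}\\
b''&=k\,[\lambda+2\Delta w-2n]\,b,\label{eq:b}
\end{align}
\end{subequations}
where $w=b^2$, $k\lambda=2k+c^2-2\omega$, and
\begin{equation}
f(\rho)=n\left[1-\frac{c^2(1+\rho)}{2\rho^2}\right]
=-\frac12\frac{dP}{d\rho},\qquad
P(\rho)=n^2\left(1-\frac{c^2}{\rho}\right).
\end{equation}
The second derivatives are bounded, so $a'$ and $b'$ vanish at infinity.
Equations~\eqref{eq:ode} then have the first integral
\begin{equation}\label{eq:E}
a'^2+b'^2/k=P+\lambda w+\Delta w^2-2nw .
\end{equation}
Eliminating $\lambda$ with Eq.~\eqref{eq:b} gives
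\begin{equation}\label{eq:E2}
a'^2+(b'^2-bb'')/k=P-\Delta w^2,
\end{equation}
whose integral is
\begin{equation}\label{eq:poh}
\int\left(a'^2+2b'^2/k+\Delta w^2\right)dx=\int P\,dx .
\end{equation}
Finally, Eq.~\eqref{eq:a} shows that
\begin{equation}\label{eq:H}
H=P(\rho)-a'^2\qquad\text{satisfies}\qquad H'=-2w\rho' .
\end{equation}

\subsection{Bounds on the density}\label{sec:density}

Every traveling dark-bright soliton satisfies
\begin{equation}\label{eq:bounds}
c<1,\qquad c^2<\rho<1,\qquad H>0 .
\end{equation}
Subsonic propagation was shown in Refs.~\cite{Maris,LM} for the solutions
studied there. The other inequalities, in nonstrict form, are Theorem 1.1 of
Ref.~\cite{Arcoya}, with $w$ playing the role of the obstacle. We include a
short proof of the form we need.

Suppose that $\rho$ has a maximum $\rho_m>1$. There $a''\le0$, so
$f(\rho_m)\ge0$. Since $n<0$ at that point, this means
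$c^2\ge2\rho_m^2/(1+\rho_m)>\rho_m$. Thus $\rho\le\max(1,c^2)$ everywhere. If
$c\ge1$ then $P\le0$, which contradicts Eq.~\eqref{eq:poh}. Therefore $c<1$
and $\rho\le1$. The function $\zeta=1-a\ge0$ obeys
$\zeta''\le2af\le\mathrm{const}\times\zeta$. By the strong maximum principle
it is positive or identically zero, and Eq.~\eqref{eq:poh} excludes the
second case. Hence $\rho<1$.

At a point where $a'=0$ and $a''\le0$ we have $f\ge0$. This now means
$c^2\le2\rho^2/(1+\rho)<\rho$, so $H=P>0$ there. From any other point, move
in a direction in which $\rho$ increases. We reach either a point of the kind
just described or infinity, where $H\to0$. By Eq.~\eqref{eq:H}, $H$ decreases
strictly along the way, so it was positive at the start. Finally, $P\ge H>0$
gives $\rho>c^2$.

\subsection{Upper limit on the velocity}\label{sec:upper}

The central step is an exact sum rule for the number of missing atoms. Define
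\begin{equation}
\gamma=\sqrt{1-c^2},\qquad s=\sqrt{\rho-c^2},\qquad
\ell(a)=\frac{a}{s(\gamma+s)} .
\end{equation}
Both $a/s$ and $1/(\gamma+s)$ decrease with $a$, so $\ell_a=d\ell/da<0$.
Since $n=\gamma^2-s^2$ and $\sqrt P=ns/a$, we have $\ell\sqrt P=\gamma-s$.
Differentiating this relation with respect to $a$ and multiplying by
$\sqrt P$ gives $\ell_aP-2af\ell=-n$. With Eq.~\eqref{eq:a} we obtain
\begin{equation}
(\ell a')'=\ell_a(P-H)+2a\ell(w-f)=-n+2a\ell w+|\ell_a|H .
\end{equation}
By Eq.~\eqref{eq:bounds}, $\rho$ stays in a compact subset of $(c^2,1]$, on
which $\ell$ and $\ell_a$ are bounded. Also $0<H\le n^2$. Integration
therefore shows that $N_1$ is finite and that
\begin{equation}\label{eq:sum}
\int n\,dx=\int\frac{w}{Y(\rho)}\,dx+\int|\ell_a|H\,dx,\qquad
Y(\rho)=\frac{s(\gamma+s)}{2\rho}.
\end{equation}
The last integral is positive, so $r<\max_{c^2\le\rho\le1}Y$.

To find the maximum, put $c=\cos\vartheta_1$ and $s=c\tan\vartheta$ with
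$0\le\vartheta\le\vartheta_1<\pi/2$. Then
\begin{equation}
Y=\frac14-\frac{\cos(2\vartheta+\vartheta_1)}{4c}.
\end{equation}
The argument of the cosine can reach $\pi$ only if $c\le1/2$, and it then
does so at $\rho=2c^2/(1-c)$. For $c\ge1/2$ the maximum is at $\rho=1$. Thus
\begin{equation}\label{eq:R}
r<R(c)=\max Y=\begin{cases}1-c^2,&1/2\le c<1,\\[2pt]
(1+c)/(4c),&0<c\le1/2.\end{cases}
\end{equation}
The function $R$ decreases from $\infty$ to $0$ and its inverse is $C$. This
proves Eq.~\eqref{eq:main}.

For given couplings the square-root bound holds on a wider range. Multiply
Eq.~\eqref{eq:a} by $a$, use $2\rho f=2(1-c^2)n-(2+c^2/\rho)n^2$, and
integrate:
\begin{equation}
2(1-c^2-r)\int n\,dx
=\int\left[a'^2+\left(2+\frac{c^2}{\rho}\right)n^2-2nw\right]dx .
\end{equation}
Equation~\eqref{eq:poh} implies $\Delta\int w^2dx<(1-c^2)\int n^2dx$. By the
Cauchy-Schwarz inequality, the right-hand side exceeds
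$[2+c^2-2\sqrt{(1-c^2)/\Delta}\,]\int n^2dx$. Together with Eq.~\eqref{eq:R},
this gives
\begin{equation}\label{eq:sqrt}
r<1-c^2\qquad\text{if}\quad 1-c^2\le\tfrac34\quad\text{or}\quad
\Delta(2+c^2)^2\ge4(1-c^2).
\end{equation}
The second condition holds for all $c$ if $\Delta\ge1$, and for
$1-c^2\le r_1$ if $\Delta<1$. A soliton with $1-c^2\le r<r_0$ would therefore
contradict Eq.~\eqref{eq:sqrt}. Hence $c<\sqrt{1-r}$ whenever $r<r_0$, which
is the upper limit in Eq.~\eqref{eq:exact}.

\subsection{Solitons of prescribed velocity and depth}\label{sec:family}

To show that these limits are sharp we need solutions at nonintegrable
couplings. Call a soliton \emph{fundamental} if $a$ and $b$ are even, with
$a'>0$, $b>0$ and $b'<0$ for $x>0$. We prove that if
\begin{equation}\label{eq:domain}
0<c<1,\qquad \Delta(1-c^2)\le1,\qquad c^2<\rho_0<1,
\end{equation}
then there is exactly one fundamental profile $(a,b)$ with speed $c$ and
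$\rho(0)=\rho_0$, and its ratio $r$ is continuous in $(c,\rho_0)$. The method
is topological shooting, as used for scalar ground states in Ref.~\cite{BLP}.
We write $n_0,w_0,f_0,P_0$ for the values at $x=0$.

Let $\sigma=1-c^2/\rho$, so that $P=\sigma n^2$. For $c^2<\rho<1$,
Eq.~\eqref{eq:domain} gives
\begin{equation}\label{eq:key}
\Delta\sigma<1,\qquad \max(f,0)<\sigma n<\sqrt{P/\Delta}.
\end{equation}
It follows that no point satisfying Eq.~\eqref{eq:E2} can have
\begin{equation}\label{eq:stall}
c^2<\rho<1,\qquad a'=b'=0,\qquad a''\le0\le bb'' .
\end{equation}
Indeed, $a''\le0$ gives $w\le f$ and so $\Delta w^2<P$, whereas
Eq.~\eqref{eq:E2} would give $\Delta w^2\ge P$.

\emph{Shooting.} Solve Eqs.~\eqref{eq:ode} with $a(0)=\sqrt{\rho_0}$,
$b(0)=\sqrt{w_0}$, $a'(0)=b'(0)=0$ and
\begin{equation}\label{eq:lambda}
\lambda=2n_0-\Delta w_0-P_0/w_0 .
\end{equation}
This choice enforces Eqs.~\eqref{eq:E} and \eqref{eq:E2}. Let $w_0$ range
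over the interval $I=(\max(f_0,0),\sqrt{P_0/\Delta})$, which is not empty by
Eq.~\eqref{eq:key}. Then $a''(0)>0>b''(0)$. Let $(0,x_1)$ be the largest
interval on which $a'>0$, $b>0$, $b'<0$ and $a<1$. If $x_1$ is finite, we say
that $w_0$ is of type A when $a'=0$ or $b=0$ at $x_1$, and of type B when
$b'=0$ or $a=1$ at $x_1$.

No $w_0$ is of both types, as the four possible coincidences show.
\begin{enumerate}
\item If $b=b'=0$, then $b\equiv0$.
\item If $b=0$ and $a=1$, Eq.~\eqref{eq:E} gives $b'=0$, which is case 1.
\item If $a'=0$ and $a=1$, then $0\ge a''=2w$, which is case 2.
\item If $a'=b'=0$ and $a<1$, then Eq.~\eqref{eq:stall} holds.
\end{enumerate}

Each type forms an open set. Consider type A. If $b(x_1)=0$, then $b$ changes
sign at $x_1$. Otherwise $a'(x_1)=0$, and we must have $a''(x_1)<0$. For if
$a''(x_1)=0$, then $a'''(x_1)=2aw'<0$, and $a'$ would be negative just before
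$x_1$. Thus $b$ or $a'$ is negative at a point slightly beyond $x_1$, while
$b'<0$ and $a<1$ up to that point. These properties survive small changes of
$(c,\rho_0,w_0)$, where near $x=0$ we use $b''(0)<0$. Type B is handled in
the same way, using $a''(0)>0$. If $a(x_1)=1$, then $a$ crosses 1 with
$a'>0$. If $b'(x_1)=0$, then $b''(x_1)>0$, since otherwise
$b'''(x_1)=2k\rho'b>0$ and $b'$ would be positive just before $x_1$.

Both types occur. At the upper end of $I$ we have $a''(0)>0$, $b''(0)=0$ and
$b''''(0)=2k\rho''(0)b(0)>0$. So $b'>0$ at small $x>0$, and nearby values of
$w_0$ are of type B. If $f_0>0$, at the lower end we have $b''(0)<0$,
$a''(0)=0$ and $a''''(0)=2a(0)w''(0)<0$, so nearby values are of type A. If
$f_0\le0$, let $w_0\to0$. Then $\lambda\to-\infty$, so $b''\le-\Omega^2b$ on
$(0,x_1)$ with $\Omega\to\infty$. Hence $b'(x_1)<0$ and
$x_1\le\pi/(2\Omega)$. Since $a''$ stays bounded, $a$ cannot reach 1 within
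this distance, and we again have type A.

The interval $I$ is connected, so some $w_0\in I$ has $x_1=\infty$. For this
value $a$ and $b$ converge monotonically, and their first and second
derivatives tend to zero. If $\rho(\infty)<1$, the limit would satisfy
Eqs.~\eqref{eq:E2} and \eqref{eq:stall}. Thus $\rho(\infty)=1$, and
Eq.~\eqref{eq:a} gives $w(\infty)=0$.

\emph{Localization.} Suppose that $\lambda\le0$. At a point where
$w=\sigma n$, the right-hand side of Eq.~\eqref{eq:E} would be at most
$\sigma n^2(\Delta\sigma-1)<0$. So $w-\sigma n$ has a fixed sign. If it is
positive, Eq.~\eqref{eq:key} gives $a''>0$ everywhere and $a$ is unbounded.
If it is negative, then $\Delta w<n$, so $b''<0$ everywhere and $b$ cannot
stay positive. Therefore $\lambda>0$. Once $n<\lambda/4$ we have
$b''\ge k\lambda b/2$, so $b$ decays exponentially. Equation~\eqref{eq:a}
gives
\begin{equation}\label{eq:tail}
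\int_x^\infty2af\,dy=a'(x)+\int_x^\infty2aw\,dy .
\end{equation}
Since $f/n\to1-c^2$ at infinity, $n$ is integrable, and by Eq.~\eqref{eq:E}
so are $a'^2$ and $b'^2$. Even reflection, with $\theta'=-cn/\rho$, yields a
fundamental soliton.

\emph{Uniqueness.} A fundamental soliton satisfies Eq.~\eqref{eq:lambda} and
has $b''(0)\le0$, so $w_0\le\sqrt{P_0/\Delta}$. On this range $\lambda$
increases strictly with $w_0$. Take two such solitons with the same
$(c,\rho_0)$ and with $\tilde w_0>w_0$. Then $\tilde a''(0)>a''(0)$, so
$\tilde a>a$ and $\tilde b>b$ on a maximal interval $(0,x_2)$. There
\begin{equation}\label{eq:wr}
(\tilde b'b-b'\tilde b)'=k\,b\tilde b\,
[\tilde\lambda-\lambda+2\Delta(\tilde w-w)+2(\tilde\rho-\rho)]>0 .
\end{equation}
This Wronskian vanishes at $0$ and at $\infty$, so $x_2$ is finite. By
Eq.~\eqref{eq:wr}, $\tilde b/b$ increases on $(0,x_2)$. We must therefore
have $\tilde a=a$ and $\tilde a'\le a'$ at $x_2$. However, the two solitons
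reach each density between $\rho_0$ and $\rho(x_2)$ at points $\tilde x<x$,
where $\tilde w(\tilde x)>\tilde w(x)>w(x)$. Since
$a'^2=2\int_{\rho_0}^{\rho}(w-f)\,d\rho$, this gives $\tilde a'>a'$ at $x_2$,
a contradiction.

\emph{Continuity.} By uniqueness, the values in $I$ below that of the soliton
are of type A and those above it are of type B. Both types are stable under
changes of $(c,\rho_0)$. Hence $w_0$, $\lambda$ and the profile on bounded
intervals vary continuously. Because $n$ is monotone, the exponential bound
on $b$ holds uniformly for nearby parameters. Equation~\eqref{eq:tail} then
makes the tail of $\int n\,dx$ uniformly small. Thus $r$ is continuous.

\subsection{Dark-bright soliton velocity}\label{sec:velocity}

Suppose that a soliton in the family~\eqref{eq:domain} has speed $c$ and
ratio greater than $r$. Follow a path in the family along which the speed
increases to 1. By Eq.~\eqref{eq:R} the ratio tends to zero, so it equals $r$
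somewhere on the path. To prove $c_{\max}(r)\ge c$ it is therefore enough to
find a member of the family with speed $c$ and ratio greater than $r$.

\emph{Fixed couplings.} Let $r<r_0$, so that $r<\min(1,1/\Delta)$. Take
$c<\sqrt{1-r}$ so close to $\sqrt{1-r}$ that $\Delta(1-c^2)\le1$. Integrating
Eq.~\eqref{eq:a} gives $\int aw\,dx=\int af\,dx$. As $\rho_0\to1$ we have
$a\to1$ and $f/n\to1-c^2$ uniformly in $x$, so the ratio tends to $1-c^2>r$.
Thus $c_{\max}(r)\ge\sqrt{1-r}$, which completes the proof of
Eq.~\eqref{eq:exact}. As with the sound speed for a dark soliton, the limit
is approached by shallow solitons and is not attained.

\emph{Strong intercomponent repulsion.} Now fix $c$ and $\rho_0$ and let
$g\to\infty$, so that $k\to\infty$ and $\Delta\to0$. We show that the ratio
tends to $Y(\rho_0)$. Equation~\eqref{eq:bounds} gives $0\le\rho'\le2$ for
$x\ge0$. Equations~\eqref{eq:b} and \eqref{eq:lambda} give
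\begin{equation}\label{eq:sturm}
\frac{b''}{kb}\le\Delta w_0-\frac{P_0}{w_0}+2(\rho-\rho_0),
\end{equation}
where $\Delta w_0\le\sqrt{\Delta P_0}\to0$ and $\rho-\rho_0\le2x$. If $w_0$
stayed bounded along a subsequence, the right-hand side would lie below a
negative constant on a fixed interval. By Sturm comparison $b$ would vanish
there for large $k$. Hence $w_0\to\infty$ and $\lambda\to2n_0$.

Fix a small $\epsilon>0$ and define $x_\epsilon\ge\epsilon/2$ by
$\rho(x_\epsilon)=\rho_0+\epsilon$. Let $W=\int_0^\infty w\,dx$. Since $w$
decreases, $xw(x)\le W$. For large $g$ we have $b''\ge k\epsilon b$ beyond
$x_\epsilon$, so
\begin{equation}
w(x)\le\frac{W}{x_\epsilon}\,e^{-2\sqrt{k\epsilon}\,(x-x_\epsilon)}
\quad(x\ge x_\epsilon),\qquad
\int_{x_\epsilon}^\infty(1+x)\,w\,dx=o(W).
\end{equation}
Splitting the integrals at $x_\epsilon$ and using Eq.~\eqref{eq:H}, we find
\begin{equation}
\int_0^\infty\frac{w}{Y}\,dx
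=W\left[\frac1{Y(\rho_0)}+O(\epsilon)+o(1)\right],\qquad
\int_0^\infty H\,dx=2\int_0^\infty xw\rho'\,dx\le2\epsilon W+o(W).
\end{equation}
The factor $|\ell_a|$ is bounded for $\rho_0\le\rho\le1$, and $\epsilon$ is
arbitrary. The sum rule~\eqref{eq:sum} therefore shows that the ratio tends
to $Y(\rho_0)$.

Given $r>0$ and $0<c<C(r)$, we have $R(c)>r$, so we can choose
$\rho_0\in(c^2,1)$ with $Y(\rho_0)>r$. Then $c_{\max}(r)\ge c$ for all large
$g$. This proves $c_{\max}(r)\to C(r)$. Physically, the bright component
contracts to a point obstacle of the kind studied by Hakim~\cite{Hakim}.
Since $C(r)>\sqrt{1-r}$ for $3/4<r\le1$, the number $3/4$ in
Eq.~\eqref{eq:exact} cannot be replaced by a larger constant.

\emph{Dependence on the amplitude.} For a fundamental soliton at any
couplings, define a mean bright amplitude $\eta>0$ by
\begin{equation}
\eta^2=\frac{2}{n_0}\int_0^\infty w\rho'\,dx .
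\end{equation}
If $w$ is proportional to $n$, as in the Manakov case, $\eta$ is the peak
amplitude $b(0)$. Integrating Eq.~\eqref{eq:H} over $x>0$ gives
$n_0\eta^2=P_0$, that is,
\begin{equation}\label{eq:eta}
\eta^2=(1-c)^2-\frac{(\rho_0-c)^2}{\rho_0}.
\end{equation}
With $\rho_0=\sin^2\varphi$ this reads
$c=\sqrt{\cos^2\varphi-\eta^2}\,\tan\varphi$. The velocity relation of
Ref.~\cite{AC}, and with it the bound $c\le1-\eta$, thus holds at all
couplings. Equality requires $\rho_0=c$. By Sec.~\ref{sec:family} it is
attained for every $\eta\in(0,1)$ with $\Delta\eta(2-\eta)\le1$, and so for
all $\eta\in(0,1)$ when $\Delta\le1$.

Fixing the amplitude is not the same as fixing the atom ratio.
Reference~\cite{AC} quotes half the sound speed for $N_2/N_1=1/2$. That is
the maximum at $\eta=1/2$, but shallower Manakov solitons with the same ratio
are faster, and $c_{\max}=1/\sqrt2$. For the couplings $g_1=2$, $g_2=3$,
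$g=2.6$ simulated in Ref.~\cite{AC} we have $\Delta\approx0.888$ and
$r_0>0.94$. Equation~\eqref{eq:exact} then gives
$c_{\max}=\sqrt{1-1.3\,N_2/N_1}$ for all $N_2/N_1\le0.72$, which is about
$0.59$ at $N_2/N_1=1/2$.

\section{TIME-DEPENDENT CALCULATIONS}\label{sec:time}

A soliton that leaves an impurity need not be a traveling wave. Its
components may oscillate, and it may be surrounded by radiation~\cite{AC}. We
now restore the impurity, with $\alpha$ of any size and sign, and make no
assumption on the shape of the solution. The tool is a localized virial
identity, a technique familiar from the stability theory of dark
solitons~\cite{BGS,HM}.

\subsection{Momentum balance}

Let $(u,v)$ solve Eqs.~\eqref{eq:nls} and be continuous in time with values
in $H^1_{\rm loc}$. We assume that $\int w\,dx$ and the energy
\begin{equation}
E=\int\left[\frac{|u_x|^2}{2}+\frac{|v_x|^2}{2k}+\frac{n^2}{2}+\rho w
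+\frac{\Delta w^2}{2}\right]dx+\alpha\left(\rho+\frac wk\right)_{x=0}
\end{equation}
are finite and conserved. The inequalities
$\|w\|_\infty\le\|v\|_2\|v_x\|_2$ and
$\|n\|_\infty^2\le2\|n\|_2\|u_x\|_2(1+\|n\|_\infty)^{1/2}$ show that the
impurity term grows less than linearly with the integral in $E$. Hence $u_x$,
$v_x$, $n$ and $v$ are bounded in $L^2$, and $u$ and $v$ in $L^\infty$,
uniformly in time.

Let $j_u=\mathrm{Im}(u^*u_x)$ and $j_v=\mathrm{Im}(v^*v_x)$. Away from $x=0$
we have $n_t=\partial_xj_u$, $w_t=-\partial_xj_v$, and
\begin{equation}
\partial_t\left(j_u+\frac{j_v}{k}\right)
+\partial_x\left[|u_x|^2+\frac{|v_x|^2}{k}
+\frac14\left(n-\frac wk\right)_{xx}
+\frac{\rho^2-1}{2}+\rho w+\frac{\Delta w^2}{2}\right]=0 .
\end{equation}
These laws hold as distributions, as one sees by smoothing in $x$ and passing
to the limit. For any constant $c$, set $\Pi=j_u-cn+(j_v-cw)/k$. The three
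laws combine into
\begin{equation}\label{eq:flux}
(\partial_t+c\,\partial_x)\Pi+\partial_x\mathcal F=0,\qquad
\mathcal F=\beta w-(1-c^2)n+Q+\frac14\left(n-\frac wk\right)_{xx},
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=|u_x|^2+\frac{|v_x-icv|^2}{k}+\frac{(n-\beta w)^2}{2}
+(1-\beta)\rho w+\frac{\Delta-\beta^2}{2}\,w^2 .
\end{equation}
With $\beta=\min(1,\sqrt\Delta)$, every term of $Q$ is nonnegative. Moreover,
$\Pi$, $n$ and $w$ are uniformly bounded in $L^2$, and $Q$ in $L^1$.

\subsection{Velocity of a scattered dark-bright soliton}

We count atoms in a window of half-width $L$ centered on a Lipschitz path
$X(t)$, during a time interval of length $T\ge L\ge1$. We require only that
the window avoid the impurity, say $X(t)\ge L$. Fix a smooth function
$0\le\chi\le1$ that is supported in $(-1,1)$ and equals 1 on $[-1/2,1/2]$,
and write
\begin{equation}
\langle F\rangle=\frac1T\int_{t_0}^{t_0+T}\!dt\int
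\chi\!\left(\frac{x-X(t)}{L}\right)F\,dx,\qquad
\varepsilon=\frac1T\int_{t_0}^{t_0+T}|\dot X-c|\,dt .
\end{equation}
Then
\begin{equation}\label{eq:window}
\left|(1-c^2)\langle n\rangle-\beta\langle w\rangle-\langle Q\rangle\right|
\le K\left(L^{-3/2}+LT^{-1/2}+\varepsilon L^{1/2}\right),
\end{equation}
where $K$ depends only on $\chi$, $c$, the couplings, $\alpha$, $E$ and
$\int w\,dx$.

To prove this, take a smooth $\psi$ that equals 1 on $(-\infty,1]$ and 0 on
$[2,\infty)$. Put
\begin{equation}
\Phi(y)=\psi(y/T)\int_{-\infty}^y\chi(z/L)\,dz,\qquad
\Phi'(y)=\chi(y/L)+\tau(y).
\end{equation}
The remainder $\tau$ is supported in $[T,2T]$. Up to constant factors,
\begin{equation}
\|\Phi\|_2\lesssim LT^{1/2},\quad \|\Phi'\|_2\lesssim L^{1/2},\quad
\|\Phi'''\|_2\lesssim L^{-3/2},\quad
\|\tau\|_2+\|\tau\|_\infty\lesssim LT^{-1/2}.
\end{equation}
The support of $\Phi(x-X)$ lies in $x>0$, so Eq.~\eqref{eq:flux} gives
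\begin{equation}
\frac{d}{dt}\int\Phi(x-X)\,\Pi\,dx
=\int\Phi'\mathcal F\,dx+(c-\dot X)\int\Phi'\,\Pi\,dx .
\end{equation}
Now average over time. The left-hand side is $O(LT^{-1/2})$, and the last
term is $O(\varepsilon L^{1/2})$. The second derivative in $\mathcal F$
contributes $O(L^{-3/2})$ after two integrations by parts. In the rest of
$\int\Phi'\mathcal F\,dx$, the part containing $\tau$ is $O(LT^{-1/2})$. What
remains is $\beta\langle w\rangle-(1-c^2)\langle n\rangle+\langle Q\rangle$,
which proves Eq.~\eqref{eq:window}.

Suppose that a soliton leaves the impurity along a path with $\dot X\to c>0$.
Bounded oscillations of either component about this path are allowed. Let
$T\to\infty$ and then $L\to\infty$, along any sequences for which
$\langle n\rangle$ and $\langle w\rangle$ have finite positive limits. These
limits are the scaled atom numbers carried by the soliton, and their quotient
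is $r$. Since $Q\ge0$, Eq.~\eqref{eq:window} gives Eq.~\eqref{eq:dyn}. For
$\Delta\ge1$ and $r<1/\Delta$, oscillating solitons therefore have the same
maximum velocity as rigid ones.

Equation~\eqref{eq:window} also limits how long the bound can be violated.
Suppose that $\beta\langle w\rangle-(1-c^2)\langle n\rangle\ge m>0$ in a
window that moves at the constant speed $c$ and has $L^{3/2}\ge2K/m$. Then
$T\le(2KL/m)^2$. Beyond this time the atom numbers in the window cannot
sustain the excess, so the soliton must change its filling, spread, or leave
the window.

It remains to show that $\beta$ is optimal. For $\Delta\ge1$ this follows
from Eq.~\eqref{eq:exact}. For $\Delta<1$, take the fundamental solitons with
$\rho_0=c$ and let $c\to0$. Here $P_0=(1-c)^2$ and $w_0\le1/\beta$.
Equation~\eqref{eq:H} gives $a'^2\le1-P_0+2w_0\rho\le2(1+1/\beta)a^2$. Hence
$\rho\to0$ on bounded intervals and $\int n\,dx\to\infty$. Also
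$w_0\to1/\beta$. Otherwise, along a subsequence, the right-hand side of
Eq.~\eqref{eq:sturm} would lie below a negative constant on arbitrarily long
intervals, and $b$ would vanish. Thus $\lambda\to2-2\beta$. A traveling wave
has $\mathcal F\equiv0$, so Eqs.~\eqref{eq:E} and \eqref{eq:Q} give
\begin{equation}
(1-c^2-\beta r)\int n\,dx=\int Q\,dx
=\frac32\int\left(a'^2+\frac{b'^2}{k}+\frac{c^2n^2}{\rho}\right)dx
+\frac{2-2\beta-\lambda}{2}\int w\,dx .
\end{equation}
The integrals of $a'^2$ and $b'^2$ stay bounded, because $a$ and $b$ are
bounded and monotone on $x>0$, and their slopes are bounded by
Eq.~\eqref{eq:E}. Also $c^2n^2/\rho\le cn$. Dividing by $\int n\,dx$ shows
that $r\to1/\beta$, so $\beta$ cannot be increased. In particular, the bound
$c^2\le1-r$ holds for all traveling solitons of a mixture if and only if the
mixture is miscible.

\section{Conclusions}\label{sec:concl}

We have extended the maximum velocity of a dark-bright soliton from the
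Manakov point to arbitrary repulsive couplings. A sum rule for the missing
atoms gives the limit~\eqref{eq:main}, which is the best possible function of
$r=gN_2/(g_1N_1)$ alone. For fixed couplings the maximum velocity is exactly
$\sqrt{1-r}$ when $r<r_0$. A momentum balance gives a limit for solitons that
oscillate and radiate after scattering, and bounds the time for which it can
be exceeded. To test these statements one needs the couplings, the two atom
numbers and the velocity relative to sound. No fit to a profile is required.

Several questions remain. For fixed couplings and $r\ge r_0$ we have the
upper bounds~\eqref{eq:main} and \eqref{eq:dyn}, but not the exact maximum
velocity. We have not shown that oscillating solitons in an immiscible
mixture obey Eq.~\eqref{eq:main}. We have also not studied the stability of
the solitons constructed here, or the threshold between reflection and
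transmission. The family of Sec.~\ref{sec:family} provides exact incident
states for such studies.

\begin{thebibliography}{99}
\bibitem{Sheppard} A. P. Sheppard and Yu. S. Kivshar, Phys. Rev. E
\textbf{55}, 4773 (1997).
\bibitem{Busch} Th. Busch and J. R. Anglin, Phys. Rev. Lett. \textbf{87},
010401 (2001).
\bibitem{AC} M. O. D. Alotaibi and L. D. Carr, \emph{Scattering of a
dark-bright soliton by an impurity}, arXiv:1804.10339.
\bibitem{Wang} Y.-H. Wang, L. Duan, Y.-H. Qin, and L.-C. Zhao, \emph{Varied
branches of nondegenerate vector solitons}, arXiv:2512.06667.
\bibitem{Yan} D. Yan, F. Tsitoura, P. G. Kevrekidis, and D. J. Frantzeskakis,
\emph{Dark-bright solitons and their lattices in atomic Bose-Einstein
condensates}, arXiv:1402.1895.
\bibitem{Zhao} L.-C. Zhao \emph{et al.}, Phys. Rev. A \textbf{101}, 043621
(2020).
\bibitem{Chai} X. Chai, L. You, and C. Raman, \emph{Magnetic solitons in an
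immiscible two-component Bose-Einstein condensate}, arXiv:2011.11462.
\bibitem{Maris} M. Mari\c{s}, SIAM J. Math. Anal. \textbf{37}, 1535 (2006).
\bibitem{LM} S. L\'opez-Mart\'{\i}nez, \emph{Momentum-mass normalized
dark-bright solitons to one dimensional Gross-Pitaevskii systems},
arXiv:2508.19216.
\bibitem{Hakim} V. Hakim, Phys. Rev. E \textbf{55}, 2835 (1997).
\bibitem{Arcoya} D. Arcoya, S. L\'opez-Mart\'{\i}nez, and M.
Mart\'{\i}nez-Teruel, \emph{Critical velocities for the 1D Gross-Pitaevskii
equation with a traveling measure potential}, arXiv:2612.21901.
\bibitem{BLP} H. Berestycki, P.-L. Lions, and L. A. Peletier, Indiana Univ.
Math. J. \textbf{30}, 141 (1981).
\bibitem{BGS} F. B\'ethuel, P. Gravejat, and D. Smets, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{48}, 1327 (2015).
\bibitem{HM} J. Holmer and N. Malik, \emph{Direct virial estimates and
asymptotic stability of gray solitons}, arXiv:2611.40174.
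\end{thebibliography}

\end{document}
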